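\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, a4wide, enumerate}

\title{Wermer currents by exact subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}{Theorem}

\begin{document}

\begin{abstract}
We give a short proof of Dujardin's theorem that the bidisk carries a nonzero positive closed current $T$ with $T\wedge T=0$, with a potential of class $C^{1,\alpha}$ for all $\alpha<1$, and with no holomorphic disk in its support. The proof rests on an exact scaling identity for the logarithmic potential of a tent function. It also shows that the gradient of the potential can be given any modulus of continuity $\psi$ with $\psi(r)/r\to\infty$, as Dujardin anticipated.
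\end{abstract}

\maketitle

\section*{Introduction}

This note deals with plurisubharmonic (psh) solutions of $(dd^cu)^2=0$ in complex dimension two, and with the question whether the current $T=dd^cu$ is made of holomorphic curves.

For regular solutions it is. When $u$ is $C^3$, the open set where $T\neq 0$ is foliated by holomorphic curves along which $u$ is harmonic \cite{bk}, and Yang and You \cite{yy} have recently obtained the same conclusion for $u$ of class $C^2$. For $C^{1,1}$ potentials such curves need not pass through every point of the support, by an example of Sibony (see \cite{du}). Dujardin \cite{du} discovered that with slightly less regularity there may be no curves at all. By a \emph{holomorphic disk} we mean the image of a nonconstant holomorphic map defined on the unit disk $\dd$.

\begin{theo}[Dujardin]\label{thm:main}
There is a psh function $u$ on $\dd^2$ such that the current $T=dd^cu$ is nonzero and:
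\begin{enumerate}[i.]
\item $u\in C^{1,\alpha}$ for every $0<\alpha<1$;
\item $T\wedge T=0$;
\item no holomorphic disk lies in $\supp(T)$.
\end{enumerate}
\end{theo}

We give a short self-contained proof, which also sharpens the regularity. It is shown in \cite{du} that the gradient of $u$ can have modulus of continuity $O(\psi)$ for any prescribed $\psi$ with $\psi(r)/(r\abs{\log r})\to\infty$ as $r\to0$, and it is suggested there that $\psi(r)/r\to\infty$ should suffice. Theorem \ref{thm:refined} below confirms this.

\medskip

The geometric scheme is not new. Wermer \cite{we} destroyed holomorphic disks by ramifying curves over a dense set of points, and Duval and Sibony \cite{ds} observed that such sets can carry positive closed currents. Dujardin's idea was to precede each ramification by a fine subdivision, which makes the limit set thick. We keep both steps.

The difficulty lies in the regularity of the potential. In \cite{du} (see also the account in \cite[\S 4]{dg}) one first proves that the potential is continuous. One then keeps the curves unramified near the boundary, describes the slices there with the Koebe distortion theorem, and bounds the slice masses at all scales. These bounds are carried inside by a maximum principle for the Monge-Amp\`ere equation, and finally converted into a modulus of continuity by estimates on Newtonian potentials.

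We replace all of this by a single lattice sum. The usual building block $\log^+\abs{\zeta}$ is traded for a $C^2$ function $\phi$ which is \emph{exactly} an average of rescaled translates of itself, so that subdividing does not change the potential. Ramifying with a fourth power then changes each term by an error which is summable over the lattice, together with its first two derivatives. As a result, a step with mesh $1/m$ modifies the potential by $O(1/m)$ in $C^1$ and by $O(1)$ in $C^2$, and it only remains to take $m$ large at each step.

The scaling identity comes from the classical refinement equation for linear splines. Adding increments that are small in one norm and controlled in the next is a familiar device from iterations in the style of Nash \cite{nash}. Excluding disks by means of roots of sufficiently many functions is also the principle of Cole's construction \cite{cole}.

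\medskip

The support is built in Section \ref{sec:set} and the potentials in Section \ref{sec:potentials}. The proof ends in Section \ref{sec:regularity}. The remarks in Section \ref{sec:remarks} are not needed for it.

\section{A Wermer set}\label{sec:set}

Let $K=\overline{\dd}{}^2$, with points $x=(z,w)$. Put
$$Q=\set{\zeta\in\cc:\ \abs{\Rea\zeta}\leq1,\ \abs{\Ima\zeta}\leq 1},\qquad
\Sigma_m=\set{\sigma\in\zz[i]:\ \abs{\Rea\sigma}<m,\ \abs{\Ima\sigma}<m}.$$
Note that $\abs{\zeta}<2$ on $Q$. Let $(\ell_n)_{n\geq1}$ enumerate the functions $b(z-a)$ and $b(w-a)$, where $a\in\qq[i]$ and $b$ is a positive integer, and set
$$A_n=3\big(2+\max_K\abs{\ell_n}\big)^{1/4}.$$

The only parameter of the construction is a sequence $(m_n)_{n\geq1}$ of positive integers, which is arbitrary until Section \ref{sec:regularity}. We define polynomials $P_{n,s}$, indexed by finite sets $\cS_n$. Start with $\cS_0=\set{0}$ and $P_{0,0}=2w$. For $n\geq1$ let $\cS_n=\cS_{n-1}\times\Sigma_{m_n}$ and
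\begin{equation}\label{eq:P}
P_{n,(s,\sigma)}=A_n^4\,(m_nP_{n-1,s}-\sigma)^4-\ell_n .
\end{equation}
Consider the compact sets
$$X_{n,s}=\set{x\in K:\ P_{n,s}(x)\in Q},\qquad X_n=\bigcup_{s\in\cS_n}X_{n,s},\qquad X=\bigcap_{n\geq0}X_n.$$

\begin{lem}\label{lem:nested}
The sequence $(X_n)$ is decreasing, and for each $n$ the sets $X_{n,s}$, $s\in\cS_n$, are pairwise disjoint.
\end{lem}

\begin{proof}
Let $x\in X_{n,(s,\sigma)}$. By \eqref{eq:P} we have $A_n^4\abs{m_nP_{n-1,s}(x)-\sigma}^4\leq 2+\abs{\ell_n(x)}\leq (A_n/3)^4$, so
\begin{equation}\label{eq:third}
\abs{m_nP_{n-1,s}(x)-\sigma}\leq 1/3.
\end{equation}
Since $\sigma\in\Sigma_{m_n}$, this gives $P_{n-1,s}(x)\in Q$, that is, $x\in X_{n-1,s}$. By induction on $n$, the point $x$ determines $s$. By \eqref{eq:third} it then determines $\sigma$.
\end{proof}

\begin{prop}\label{prop:nodisk}
There is no holomorphic disk in $X$.
\end{prop}

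\begin{proof}
Suppose that $f=(f_1,f_2):\dd\to X$ is holomorphic and nonconstant. After restricting to a small disk and rescaling, we may assume that $f$ is defined near $\overline\dd$ and that one of its coordinates $f_j$ is injective there. Pick $a\in f_j(\dd)\cap\qq[i]$, and then an integer $b$ so large that $b\abs{f_j-a}>2$ on $\partial\dd$. For some $n$ we have $\ell_n\circ f=b(f_j-a)$. This function has exactly one zero in $\dd$, and the zero is simple.

By Lemma \ref{lem:nested}, the connected set $f(\overline\dd)$ lies in a single $X_{n,(s,\sigma)}$. So the holomorphic function $g=A_n(m_nP_{n-1,s}\circ f-\sigma)$ satisfies
$$\abs{g^4-\ell_n\circ f}<2<\abs{\ell_n\circ f}\quad\text{on }\partial\dd.$$
By Rouch\'e's theorem, $g^4$ has exactly one zero in $\dd$, counted with multiplicity. This is impossible for a fourth power.
\end{proof}

\section{Currents with $C^2$ potential on the sets $X_n$}\label{sec:potentials}

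We normalize $dd^c=\frac{i}{\pi}\partial\overline\partial$ and write $\lambda$ for Lebesgue measure on $\cc$. Let $\Lambda(t)=\max(1-\abs{t},0)$ be the tent function, and put
$$\chi(\xi)=\Lambda(\Rea\xi)\,\Lambda(\Ima\xi),\qquad \phi(\zeta)=\int_\cc\log\abs{\zeta-\xi}\,\chi(\xi)\,d\lambda(\xi).$$
Thus $\chi$ is a Lipschitz probability density with support $Q$. For $\sigma\in\Sigma_m$ define the weight
$$q_{m,\sigma}=m^{-2}\chi(\sigma/m)\in(0,m^{-2}].$$
Here is all we need to know about $\phi$. The verification is given at the end of the section.

\begin{lem}\label{lem:phi}\leavevmode
\begin{enumerate}[(i.)]
\item $\phi$ is of class $C^2$ and $\Delta\phi=2\pi\chi$.
\item $\phi(\zeta)=\log\abs{\zeta}+O(\abs{\zeta}^{-4})$ as $\zeta\to\infty$.
\item For every integer $m\geq1$ we have $\sum_{\sigma\in\Sigma_m}q_{m,\sigma}=1$ and
\begin{equation}\label{eq:scaling}
\phi(\zeta)=\sum_{\sigma\in\Sigma_m}q_{m,\sigma}\,\phi(m\zeta-\sigma)-\log m .
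\end{equation}
\end{enumerate}
\end{lem}

Define probability weights on $\cS_n$ by $p_{0,0}=1$ and $p_{n,(s,\sigma)}=p_{n-1,s}\,q_{m_n,\sigma}$, and let
\begin{equation}\label{eq:un}
u_n=4^{-n}\sum_{s\in\cS_n}p_{n,s}\,\phi\circ P_{n,s}-\sum_{j=1}^n4^{1-j}\log(m_jA_j).
\end{equation}
This is a psh function of class $C^2$ on $\cc^2$. Its Levi form $dd^cu_n$ is a positive combination of the forms $\chi(P_{n,s})\,i\,dP_{n,s}\wedge d\overline{P_{n,s}}$. Each of these has square zero and vanishes on $K\setminus X_{n,s}$. Since the $X_{n,s}$ are disjoint, we get
\begin{equation}\label{eq:ma}
(dd^cu_n)^2=0\ \text{ in }\dd^2,\qquad dd^cu_n=0\ \text{ in }\dd^2\setminus X_n.
\end{equation}

The next proposition is the main estimate. We denote by $D^k$ the real differential of order $k$.

\begin{prop}\label{prop:step}
For each $n\geq1$ there is a constant $C_n$, depending on $m_1,\dots,m_{n-1}$ but not on $m_n$, such that
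$$\abs{D^k(u_n-u_{n-1})}\leq C_n\,m_n^{k-2}\quad\text{on }K,\qquad k=0,1,2.$$
\end{prop}

\begin{proof}
Write $m$, $A$, $\ell$, $P_s$ for $m_n$, $A_n$, $\ell_n$, $P_{n-1,s}$. All constants below are independent of $m$ and $\sigma$. The error caused by one ramification is the $C^2$ function
$$E(\zeta,x)=\tfrac14\,\phi\big(A^4\zeta^4-\ell(x)\big)-\log A-\phi(\zeta),\qquad(\zeta,x)\in\cc\times\cc^2,$$
which does not involve $m$. Expanding each term $\phi\circ P_s$ of $u_{n-1}$ by \eqref{eq:scaling}, and using that the weights add up to $1$, we find
\begin{equation}\label{eq:difference}
u_n(x)-u_{n-1}(x)=4^{1-n}\sum_{s\in\cS_{n-1}}p_{n-1,s}\sum_{\sigma\in\Sigma_m}q_{m,\sigma}\,E\big(mP_s(x)-\sigma,\,x\big).
\end{equation}

We claim that
\begin{equation}\label{eq:decay}
\abs{D^kE(\zeta,x)}\leq C(1+\abs{\zeta})^{-4}\quad\text{on }\cc\times K,\qquad k=0,1,2.
\end{equation}
Indeed, if $R$ is large, then for $\abs{\zeta}>R$ and $x\in 2K$ both arguments of $\phi$ in the definition of $E$ lie outside $Q$. So $E$ is pluriharmonic in this region, and by Lemma \ref{lem:phi}\,(ii.) it satisfies there
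$$E(\zeta,x)=\frac14\log\abs{1-\frac{\ell(x)}{A^4\zeta^4}}+O(\abs{\zeta}^{-4})=O(\abs{\zeta}^{-4}),$$
uniformly in $x$. The interior derivative estimates for harmonic functions, applied on balls of radius $1$, give \eqref{eq:decay} for $\abs{\zeta}\geq R+1$. On the compact set $\set{\abs{\zeta}\leq R+1}\times K$ it holds because $E$ is $C^2$.

The first and second derivatives of the maps $x\mapsto(mP_s(x)-\sigma,x)$ are $O(m)$ on $K$. By the chain rule and \eqref{eq:decay}, for $x\in K$ and $k=0,1,2$,
$$\abs{D^k_x\big[E(mP_s(x)-\sigma,x)\big]}\leq C'm^k\big(1+\abs{mP_s(x)-\sigma}\big)^{-4}.$$
Inserting this and $q_{m,\sigma}\leq m^{-2}$ in \eqref{eq:difference} yields
$$\abs{D^k(u_n-u_{n-1})}\leq C'm^{k-2}\,\sup_{\xi\in\cc}\sum_{\sigma\in\zz[i]}(1+\abs{\xi-\sigma})^{-4}\quad\text{on }K,$$
and the supremum is finite.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:phi}]
(i.) In the sense of distributions, $\Delta\phi=2\pi\chi$ and $\partial_j\partial_k\phi=(\partial_j\log\abs{\cdot})*(\partial_k\chi)$. The latter is the convolution of a locally integrable function with a bounded function of compact support, so it is continuous. Hence $\phi$ is $C^2$.

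(ii.) For $\abs{\zeta}\geq2$, expanding the logarithm gives
$$\phi(\zeta)=\log\abs{\zeta}-\Rea\sum_{k\geq1}\frac{1}{k\zeta^k}\int\xi^k\chi(\xi)\,d\lambda(\xi).$$
Since $\chi(i\xi)=\chi(\xi)$, the integrals with $k=1,2,3$ vanish.

(iii.) We have $\Lambda(t)=\sum_{\abs{k}<m}\Lambda(k/m)\Lambda(mt-k)$, because the two sides agree on $\frac1m\zz$ and are affine between consecutive points of this set. Applying this to the real and imaginary parts of $\xi$, we get
$$\chi(\xi)=\sum_{\sigma\in\Sigma_m}q_{m,\sigma}\,m^2\chi(m\xi-\sigma).$$
Integration shows that $\sum q_{m,\sigma}=1$. By a change of variables, the logarithmic potential of $m^2\chi(m\xi-\sigma)$ is $\phi(m\zeta-\sigma)-\log m$, and \eqref{eq:scaling} follows.
\end{proof}

\section{The limit current and its regularity}\label{sec:regularity}

We now choose the sequence $(m_n)$ and prove a sharper form of Theorem \ref{thm:main}.

\begin{thm}\label{thm:refined}
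Let $\psi:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\psi(r)/r\to\infty$ as $r\to0$. If $(m_n)$ grows fast enough, then $(u_n)$ converges in $C^1(K)$ to a function $u$, psh in $\dd^2$, such that $T=dd^cu$ is nonzero and:
\begin{enumerate}[i.]
\item $\abs{Du(x)-Du(y)}\leq C\psi(\abs{x-y})$ for some $C$ and all $x\neq y$ in $K$;
\item $T\wedge T=0$;
\item $\supp(T)\subset X$. In particular $\supp(T)$ lies in $\set{\abs{w}\leq1/\sqrt2}$ and contains no holomorphic disk.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main} follows by taking $\psi(r)=r\log(1+1/r)$, which is $O(r^\alpha)$ for every $0<\alpha<1$.

\begin{proof}
For a continuous function $v$ on $K$, let $J(v)$ be the mean value of $v(0,\cdot)$ on the circle $\abs{w}=3/4$, minus $v(0,0)$. Since $u_0=\phi(2w)$ is subharmonic in $w$, and strictly so near $0$, the number $\e=J(u_0)/4$ is positive. Put also $\omega(t)=\sup_{0<r\leq t}r/\psi(r)$, which tends to $0$ with $t$. As $C_n$ does not depend on $m_n$, we can choose $m_1,m_2,\dots$ successively so that
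\begin{equation}\label{eq:choice}
C_n/m_n\leq2^{-n}\e\qquad\text{and}\qquad 2C_n\,\omega(1/m_n)\leq2^{-n}.
\end{equation}

Let $h_n=u_n-u_{n-1}$. By Proposition \ref{prop:step}, $\abs{h_n}$ and $\abs{Dh_n}$ are at most $2^{-n}\e$ on $K$. So $(u_n)$ converges in $C^1(K)$ to a function $u$, which is psh in $\dd^2$ and satisfies $\abs{u-u_0}\leq\e$. It follows that $J(u)\geq J(u_0)-2\e>0$. Hence $u$ is not pluriharmonic, that is, $T\neq0$.

Let $x\neq y$ be points of $K$, and put $\rho=\min(\abs{x-y},1/m_n)$. Since $K$ is convex, the cases $k=1$ and $k=2$ of Proposition \ref{prop:step} give
$$\abs{Dh_n(x)-Dh_n(y)}\leq2C_n\rho\leq2C_n\,\omega(1/m_n)\,\psi(\rho)\leq2^{-n}\psi(\abs{x-y}).$$
Summing over $n$ proves \emph{i.}, because $Du_0$ is Lipschitz on $K$ and $r=O(\psi(r))$ on bounded intervals.

Recall that if continuous psh functions $u_n$ converge locally uniformly to $u$, then $(dd^cu_n)^2\to(dd^cu)^2$ weakly (\cite{bt}; see also \cite[Chap.~III, \S3]{dem}). So \emph{ii.}\ follows from \eqref{eq:ma}.

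Finally, by \eqref{eq:ma} and Lemma \ref{lem:nested}, all the $u_j$ with $j\geq n$ are pluriharmonic in $\dd^2\setminus X_n$, and therefore so is $u$. As $n$ is arbitrary, $\supp(T)\subset X$. The rest of \emph{iii.}\ follows from $X\subset X_0$ and Proposition \ref{prop:nodisk}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{A non pluripolar hull}
The construction also recovers the answer given in \cite{du} to a question of Forn\ae ss and Levenberg. Namely, the polynomial hull $\widehat B$ of the compact set $B=X\cap(\partial\dd\times\dd)$ is not pluripolar and contains no holomorphic disk. Since the trace measure of a current with bounded potential does not charge pluripolar sets \cite[Chap.~III, \S3]{dem}, it is enough to check that
$$\supp(T)\subset\widehat B\subset X.$$

For the second inclusion we show by induction that $X_n$ is polynomially convex. The Oka-Weil theorem has the following consequence: if a polynomially convex compact set is a finite disjoint union of compact sets $Y_j$, and if $Z_j\subset Y_j$ are compact and polynomially convex, then so is $\bigcup Z_j$. Let $Y_{s,\sigma}$ be the subset of $K$ defined by \eqref{eq:third}. By Runge's theorem, $\bigcup_\sigma Y_{s,\sigma}$ is polynomially convex. We apply the above first to the inclusions $\bigcup_\sigma Y_{s,\sigma}\subset X_{n-1,s}$, and then to $X_{n,(s,\sigma)}\subset Y_{s,\sigma}$.

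The first inclusion is the usual maximum principle for closed currents (cf.\ \cite{ds}). If $x_0\in\supp(T)\setminus\widehat B$, there is a smooth psh function $v$ on $\cc^2$ which vanishes near $B$ and is strictly psh near $x_0$. Then $\int T\wedge dd^cv>0$. But $\supp(v)\cap\supp(T)$ is compact in $\dd^2$, so this integral is zero by Stokes' theorem.

\subsection{Higher dimension}
Sections \ref{sec:set} to \ref{sec:regularity} apply unchanged in $\dd^N$ for any $N\geq2$, with $w=z_N$ and with $\ell_n$ running through the functions $b(z_j-a)$, $1\leq j\leq N$. We obtain a nonzero positive closed $(1,1)$ current with $T\wedge T=0$ and with a potential as regular as in Theorem \ref{thm:refined}, whose support does not even contain a one-dimensional holomorphic disk.

\subsection{The endpoint}
The bound on $D^2(u_n-u_{n-1})$ in Proposition \ref{prop:step} does not improve as $m_n$ grows, so the argument does not reach $\psi(r)=r$. Whether Theorem \ref{thm:main} holds with a $C^{1,1}$ potential was asked in \cite{du}, and to our knowledge this remains open.

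\end{document}
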